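# Gaussian Channels with Feedback: A Short Proof of the Optimality of the Kalman Filter Code

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Gaussian channels with rational memory and noiseless feedback, the coding theorem of Liu and Elia states that a time-invariant Kalman filter code achieves the feedback capacity, with an encoder dimension no larger than the channel order. Known routes to this result import a capacity formula and then show that an optimal input has no independent random component. We give a self-contained proof that needs neither step. One orthogonal factorization turns any steady-state error covariance into an autonomous encoder whose dimension is the rank of that covariance. The rate and the closed-loop stability follow from a single matrix identity. The dimension bound reduces to the easy fact that an optimal covariance is singular. Both the analog and the digital parts of the theorem are obtained, for the original code and for every outcome of its design procedure.

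## I. Introduction

Noiseless feedback allows very simple codes for Gaussian channels. Schalkwijk and Kailath [1] achieved the capacity of the white noise channel with a linear recursion whose error probability decays doubly exponentially. For channels with memory, Butman [2] extended this recursion, and Cover and Pombra [3] expressed the feedback capacity $C_\infty$ as a limit of finite-horizon problems. Elia [4] related such codes to the stabilization of unstable systems. Yang, Kavčić, and Tatikonda [5] reduced the input to a linear function of the receiver's error in estimating the channel state, plus an independent Gaussian component.

Liu and Elia [6] proposed a finite-dimensional code built on a Kalman filter, and their Theorem 1 states that it achieves $C_\infty$. Their argument uses the reduction in [5], a convergence theorem for Riccati recursions, and the coding theorems of [4]. Its central step is a water-filling argument for *component removal*, the assertion that the independent component vanishes at the optimum. Kim [7] reached a similar conclusion from a variational formula for $C_\infty$. Derpich and Østergaard [8] found an error in his proof of component removal.

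Two recent lines of work supply that step.

- Fay and Sabag [9] start from the convex capacity formula of [10], [11]. They make its Riccati constraint tight by the theory of maximal solutions. They then remove the independent component by a perturbation, which requires an analysis of the kernel of the optimizer. Their code has an embedding phase and a refinement phase, and is built from a real Jordan decomposition. Their model also allows spectral zeros on the unit circle, which [6] excludes.
- Su, Xu, and Han [12] derive component removal from Kim's formula and optimality conditions. Su and Han [13] combine it with Hardy space interpolation to show that an encoder of at most the channel order attains the information rate $C_\infty$.

In this paper we prove the theorem of [6] without component removal. The steady-state equation for the error covariance says that two families of vectors have the same Gram matrix. The families therefore differ by an orthogonal matrix, and this matrix, after one stretch, is the state matrix $B$ of an encoder. It satisfies
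$$B'B=I+c'c$$
for a row vector $c$. The construction works for every steady-state covariance, with or without an independent component. Since the resulting code meets an elementary upper bound, no capacity formula has to be imported. We use only matrix algebra, compactness, and basic entropy inequalities. No spectral analysis, and no existence or convergence theorem for Riccati equations, is needed.

Several ingredients are borrowed, although all are proved here. Proposition 1 is the converse half of the convex formula of Gattami [10] and of Sabag, Kostina, and Hassibi [11], [14]. The perturbation in Proposition 2 iii) is essentially that of Fay and Sabag [9], the closest earlier work. We need it only at a positive definite matrix, where no kernel has to be examined. Extracting dynamics from equal Gram matrices is a device found in Rantzer's proof of the Kalman–Yakubovich–Popov lemma [15]. That an independent component can be traded for feedback without extra power was shown in [12] by Blaschke interpolation. The final error estimate follows [1], [4], [6]. Our contribution is the factorization in Proposition 3 and the short proof that it makes possible.

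Sections II and III state the model, the code, and the theorem. Section IV proves the upper bound, and Section V converts its optimizer into an encoder. Section VI transfers the result to the parameters of [6] and proves the theorem. Section VII checks the factorization on an example.

**Notations:** Time starts at $0$, and $y^T:=(y_0,\dots,y_T)$. A prime denotes transposition, $\succeq$ is the semidefinite order, and $h$ is differential entropy. Logarithms have base 2. An eigenvalue $\lambda$ is *unstable* if $|\lambda|>1$. A matrix is *stable* if all its eigenvalues satisfy $|\lambda|<1$.

## II. Channel model

Let $\mathcal Z(z)$ be a stable, minimum-phase rational filter with $\mathcal Z(\infty)=1$. Let $(F,G,H,1)$ be a minimal realization of $\mathcal Z^{-1}$, of order $m\ge1$. The channel is
$$s_{t+1}=Fs_t+Gu_t,\qquad y_t=Hs_t+u_t+N_t,\qquad s_0=0, \tag{1}$$
where the $N_t$ are independent $\mathcal N(0,1)$ variables. Filtering $y$ by $\mathcal Z$ is causally invertible and gives $u+\mathcal ZN$, so (1) also represents the colored noise channel.

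By minimality, $(F,G)$ is controllable and $(F,H)$ is observable. The matrices $F$ and
$$\Phi:=F-GH$$
are both stable, since their eigenvalues are the poles of $\mathcal Z^{-1}$ and of $\mathcal Z$, respectively.

## III. Problem formulation and the solution

### A. Problem formulation

Let $W$ denote the message. An input with finite second moments is *causal* if $N_t$ is independent of $(W,u^t,y^{t-1})$ for every $t$. For such an input, the directed information satisfies
$$I(u^T\to y^T)=\sum_{t=0}^T\big[h(y_t\mid y^{t-1})-h(N_t)\big]\ \ge\ I(W;y^T), \tag{2}$$
where the inequality holds because $h(y_t\mid y^{t-1},W)\ge h(N_t)$.

Put $P_T:=\frac1{T+1}\sum_{t=0}^T\mathbf E u_t^2$. For a power budget $\mathcal P>0$, define
$$C_\infty(\mathcal P):=\sup\ \limsup_{T\to\infty}\frac{I(u^T\to y^T)}{T+1},$$
the supremum being over causal inputs with $\limsup P_T\le\mathcal P$.

In [6] the supremum is restricted to (asymptotically) stationary linear Gaussian inputs. We prove the upper bound for all causal inputs and attain it within the restricted class, so the two definitions agree.

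### B. The coding scheme

We recall the scheme of [6].

**The encoder/decoder structure**

The encoder has dimension $n+1$ and is given by
$$x_{t+1}=Ax_t,\qquad u_t=C(x_t-\hat x_t),\qquad x_0=W. \tag{3}$$
The decoder starts from $\hat x_0=0$, $\hat s_0=0$ and computes
$$\begin{aligned}
e_t&=y_t-H\hat s_t, & \hat x_{t+1}&=A\hat x_t+L_1e_t,\\
\hat s_{t+1}&=F\hat s_t+L_2e_t, & \hat x_{0,t}&=A^{-t-1}\hat x_{t+1}.
\end{aligned} \tag{4}$$

**Choice of parameters**

Given a rate $\mathcal R>0$ and a row vector $a_f\in\mathbb R^{n}$, let
$$A=\begin{bmatrix}0&I_n\\ \pm2^{\mathcal R}&a_f\end{bmatrix},\qquad C=[1\ \ 0\ \cdots\ 0],$$
$$\mathbb A=\begin{bmatrix}A&0\\GC&F\end{bmatrix},\qquad \mathbb C=[C\ \ H],\qquad \mathbb D=[C\ \ 0].$$
Thus $A$ ranges over the real companion matrices with $|\det A|=2^{\mathcal R}$, and $(A,C)$ is observable. Consider
$$\Sigma=\mathbb A\Sigma\mathbb A'-\frac{\mathbb A\Sigma\mathbb C'\mathbb C\Sigma\mathbb A'}{1+\mathbb C\Sigma\mathbb C'},\qquad
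L=\begin{bmatrix}L_1\\L_2\end{bmatrix}:=\frac{\mathbb A\Sigma\mathbb C'}{1+\mathbb C\Sigma\mathbb C'}. \tag{5}$$
Call $(A,\Sigma)$ *admissible* if $\Sigma\succeq0$ solves (5) and $\mathbb A-L\mathbb C$ has no unstable eigenvalue. The design problem is
$$\text{minimize }\ \mathbb D\Sigma\mathbb D'\ \text{ over admissible }(A,\Sigma). \tag{6}$$

It is solved twice. The first pass takes $n=m-1$, and $n^*+1$ denotes the number of unstable eigenvalues of the resulting $A$. The second pass takes $n=n^*$ and yields the parameters $A^*,C^*,\Sigma^*,L^*$ of the code. We write $\Sigma_x^*$ for the leading block of $\Sigma^*$ of size $n^*+1$.

**Encoding and decoding**

*1) Analog source.* Here $W\sim\mathcal N(0,I_{n^*+1})$ and $\hat W_T:=\hat x_{0,T}$. The distortion is $\mathrm{MSE}(\hat W_T):=\mathbf E(W-\hat W_T)(W-\hat W_T)'$.

*2) Digital message.* Fix $\epsilon\in(0,1)$ and a large $T$. Take an eigenvalue decomposition
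$$(A^*)^{-T-1}\,\Sigma_x^*\,(A^{*\prime})^{-T-1}=\sum_{i=0}^{n^*}\sigma_i^2\,q_iq_i' \tag{7}$$
with orthonormal $q_i$. In the cube $\{\sum_i\alpha_iq_i:|\alpha_i|\le\frac12\}$, divide the $i$th side into $\lfloor\sigma_i^{-(1-\epsilon)}\rfloor$ equal parts. The $M_T$ cell centers represent the messages, and $W$ is one of them. The decoder selects the center nearest to $\hat x_{0,T}$.

**Remark 1.** Two points of reading deserve mention. First, (5) has several solutions, including $0$, and [6, Prop. 5] intends the stabilizing one. Admissibility expresses this choice while allowing the unit-circle eigenvalues that the first pass may produce, as in the proof of [6, Prop. 9]. Second, the transposes in (7) are placed as in the proof of [6, Prop. 11]. They are interchanged in [6, Sec. III], evidently by misprint.

### C. Coding theorem

**Theorem 1** ([6, Theorem 1]). *Let $\mathcal P>0$ and $\mathcal R=C_\infty(\mathcal P)$. In both passes, the minimum in (6) is attained and equals $\mathcal P$. Whichever minimizers are chosen, all $n^*+1\le m$ eigenvalues of $A^*$ are unstable, the code satisfies $P_T\to\mathcal P$, and the following hold.*

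*i) For the analog source,*
$$\lim_{T\to\infty}\frac{I(W;y^T)}{T+1}=\lim_{T\to\infty}\frac1{2(T+1)}\log\frac1{\det\mathrm{MSE}(\hat W_T)}=C_\infty(\mathcal P).$$
*No scheme obeying the power constraint has a larger distortion exponent.*

*ii) For the digital message, $\frac1{T+1}\log M_T\to(1-\epsilon)C_\infty(\mathcal P)$. There is $b>1$ such that, for all large $T$ and every message, the error probability satisfies*
$$PE_T\le2(n^*+1)\exp(-b^T/32).$$

The proof occupies Sections IV to VI. The budget $\mathcal P$ is fixed throughout.

## IV. An upper bound on the feedback rate

### A. Feasible covariances

Put $\bar F:=[F\ \ G]$ and $\bar H:=[H\ \ 1]$. For a symmetric matrix $\Pi$ of size $m+1$, let $\Pi_s$ be its leading $m\times m$ block and $\Pi_u$ its last diagonal entry. For $\Pi\succeq0$, define
$$K(\Pi):=1+\bar H\Pi\bar H',\qquad
\Psi(\Pi):=\bar F\Pi\bar F'-\frac{\bar F\Pi\bar H'\bar H\Pi\bar F'}{K(\Pi)},\qquad
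\Delta(\Pi):=\Psi(\Pi)-\Pi_s.$$
One should think of $\Pi$ as the receiver's error covariance for $(s_t,u_t)$, and of $\Psi(\Pi)$ as its error covariance for $s_{t+1}$ one step later.

Completing the square gives
$$\Psi(\Pi)\preceq(\bar F-l\bar H)\Pi(\bar F-l\bar H)'+ll'\qquad\text{for all }l\in\mathbb R^m,$$
with equality at $l=\bar F\Pi\bar H'/K(\Pi)$. The right side is affine and nondecreasing in $\Pi$. Hence $\Psi$ is concave and nondecreasing.

**Definition 1.** A matrix $\Pi\succeq0$ is *feasible* if $\Delta(\Pi)\succeq0$. Let
$$K^*:=\max\{K(\Pi):\ \Pi\text{ feasible},\ \Pi_u\le\mathcal P\},\qquad R^*:=\tfrac12\log K^*.$$
A maximizer is called *optimal*.

The feasible set is closed and convex, and it contains $0$ and $\mathrm{diag}(0,\mathcal P)$. On this set, $\mathrm{tr}\,\Pi\le\kappa\,\Pi_u$ for some constant $\kappa$. Otherwise some sequence of matrices $\Pi/\mathrm{tr}\,\Pi$ would converge to $\mathrm{diag}(X,0)$ with $0\ne X\succeq0$. Since feasibility implies $\Pi_s\preceq\bar F\Pi\bar F'$, we would get $X\preceq FXF'$. Iterating gives $X\preceq F^jX(F')^j\to0$, a contradiction. The maximum therefore exists, and $R^*>0$.

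**Proposition 1.** *For every causal input and every $T$,*
$$\frac{I(u^T\to y^T)}{T+1}\le R^*+\frac12\log\theta,\qquad\theta:=\max\{1,P_T/\mathcal P\}.$$
*In particular, $C_\infty(\mathcal P)\le R^*$.*

*Proof:* Let $\zeta_t$ be the vector $[s_t',u_t]'$ minus its orthogonal projection on the span of $y_0,\dots,y_{t-1}$. Put $\Pi_t:=\mathbf E\zeta_t\zeta_t'$. The corresponding residual of $y_t$ is $\eta_t=\bar H\zeta_t+N_t$, with second moment $K(\Pi_t)$. The Gaussian entropy bound gives
$$h(y_t\mid y^{t-1})-h(N_t)\le\tfrac12\log K(\Pi_t). \tag{8}$$

The residual of $s_{t+1}$ given $y^t$ is $\bar F\zeta_t$ minus its projection on $\eta_t$. Hence $(\Pi_{t+1})_s=\Psi(\Pi_t)$. Let $\Pi$ be the average of $\Pi_0,\dots,\Pi_T$. By concavity and $(\Pi_0)_s=0$,
$$\Psi(\Pi)\succeq\frac1{T+1}\sum_{t=0}^T(\Pi_{t+1})_s\succeq\Pi_s.$$
So $\Pi$ is feasible, and $\Pi_u\le P_T$. By convexity, $\Pi/\theta$ is feasible too, and its last diagonal entry is at most $\mathcal P$. Thus $K(\Pi)\le\theta K(\Pi/\theta)\le\theta K^*$. Now average (8) over $t$ and apply Jensen's inequality. ∎

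### B. Optimal covariances

**Proposition 2.** *If $\Pi$ is optimal, then i) $\Pi_u=\mathcal P$; ii) $\Delta(\Pi)=0$; and iii) $\Pi$ is singular.*

*Proof:* If $D$ is symmetric, $\Pi+D\succeq0$, and $\bar HD=0$, the definitions give
$$K(\Pi+D)=K(\Pi),\qquad\Delta(\Pi+D)=\Delta(\Pi)+\bar FD\bar F'-D_s. \tag{9}$$

i) Increasing $\Pi_u$ increases $K$. It preserves feasibility because $\Psi$ is nondecreasing.

ii) Write $\Delta=\Delta(\Pi)$ and take $D=\mathrm{diag}(\Delta,0)$. Then $\Psi(\Pi+D)\succeq\Psi(\Pi)=(\Pi+D)_s$. So $\Pi+D$ is feasible, with the same power and with value $K^*+H\Delta H'$. This forces $H\Delta=0$. By (9), $\Pi+D$ is optimal and $\Delta(\Pi+D)=F\Delta F'$. Repeating the argument gives $HF^j\Delta=0$ for all $j\ge0$. Observability yields $\Delta=0$.

iii) Suppose $\Pi\succ0$. Put
$$J:=\begin{bmatrix}I\\-H\end{bmatrix},\qquad X:=\sum_{j\ge0}\Phi^j(\Phi')^j,\qquad D:=-\delta JXJ',$$
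where $\delta>0$ is so small that $\Pi+D\succeq0$. Since $\bar HJ=0$ and $\bar FJ=\Phi$, (9) gives $K(\Pi+D)=K^*$ and
$$\Delta(\Pi+D)=\delta(X-\Phi X\Phi')=\delta I.$$
The power has not increased. Thus $\Pi+D$ is optimal, in contradiction to ii). ∎

## V. From covariances to encoders

We repeatedly use the following identities for a row vector $c$:
$$(I+c'c)^{-1}=I-\frac{c'c}{1+cc'},\qquad\det(I+c'c)=1+cc'. \tag{10}$$

**Lemma 1.** *Let $X$ and $Y$ be real matrices of equal size with $k$ columns, and let $c\in\mathbb R^{1\times k}$. Then $XX'=Y(I+c'c)^{-1}Y'$ if and only if there is $B\in\mathbb R^{k\times k}$ with*
$$XB=Y,\qquad B'B=I+c'c.$$

*Proof:* Let $M:=(I+c'c)^{1/2}$. The first condition says that the rows of $X$ and the rows of $YM^{-1}$ have the same Gram matrix. Mapping one family to the other is then an isometry of their spans, and it extends to $\mathbb R^k$. So $XQ=YM^{-1}$ with $Q$ orthogonal, and we take $B:=QM$. The converse follows from $B(B'B)^{-1}B'=I$. ∎

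**Definition 2.** A *normalized encoder* of dimension $k$ is a pair of real matrices $B\in\mathbb R^{k\times k}$ and $V=\begin{bmatrix}S\\d\end{bmatrix}\in\mathbb R^{(m+1)\times k}$, with last row $d$, such that
$$SB=FS+Gd,\qquad B'B=I+c'c,\qquad\text{where }c:=HS+d, \tag{11}$$
and such that $Vv\ne0$ for every complex eigenvector $v$ of $B$. Its *covariance* is $VV'$.

**Proposition 3.** *i) Every nonzero $\Pi\succeq0$ with $\Delta(\Pi)=0$ is the covariance of a normalized encoder of dimension $\mathrm{rank}\,\Pi$.*

*ii) The covariance $\Pi$ of any normalized encoder is feasible, with $\Pi_u=dd'$ and $K(\Pi)=(\det B)^2$. Moreover, every eigenvalue of $B$ is unstable, and $(B,d)$ is observable.*

**Remark 2.** The first equation in (11) says that an autonomous state $\xi_{t+1}=B\xi_t$ generates a trajectory $s_t=S\xi_t$, $u_t=d\xi_t$ of the channel dynamics. The second says that the steady-state Kalman filter for $\xi_t$ has error covariance $I$. Propositions 2 and 3 thus give an encoder of dimension at most $m$, with power $\mathcal P$ and $\log|\det B|=R^*$. This is the substance of Theorem 1.

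*Proof:* For any factorization $\Pi=VV'$ we have $\bar HV=c$ and $\bar FV=FS+Gd$. By (10),
$$\Pi_s=SS',\qquad\Psi(\Pi)=(FS+Gd)(I+c'c)^{-1}(FS+Gd)'.$$
By Lemma 1, $\Delta(\Pi)=0$ if and only if some $B$ satisfies (11). Choosing $V$ of full column rank proves i). The reverse implication gives the feasibility in ii), and $(\det B)^2=1+cc'=K(\Pi)$.

Now let $Bv=\lambda v$ with $v\ne0$. From (11),
$$(|\lambda|^2-1)\|v\|^2=|cv|^2,\qquad(\lambda I-F)Sv=G\,dv,\qquad(\lambda I-\Phi)Sv=G\,cv.$$
The first equation gives $|\lambda|\ge1$, so $\lambda I-F$ and $\lambda I-\Phi$ are invertible. If $cv$ or $dv$ were zero, we would get $Sv=0$, then $cv=dv=0$, and so $Vv=0$. Hence both are nonzero. From $cv\neq0$ we get $|\lambda|>1$. From $dv\ne0$ we get observability, by the eigenvector test. ∎

The next statement serves only to make the two passes of (6) independent of the choice of minimizers.

**Proposition 4.** *All normalized encoders of dimension at most $m$ whose covariance is optimal have the same dimension, denoted $k^*$.*

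*Proof:* See the Appendix. ∎

## VI. Achievability of $C_\infty$

We run the design with $\mathcal R:=R^*$. Section VI-C shows that $R^*=C_\infty(\mathcal P)$, so this is the design in Theorem 1.

### A. Solution of the design problem

**Lemma 2.** *Let $\Sigma=UU'$ with $U$ of full column rank, and put $c:=\mathbb CU$. Then $\Sigma$ solves (5) if and only if*
$$\mathbb AU=UB,\qquad B'B=I+c'c \tag{12}$$
*for some $B$. In that case, the spectrum of $\mathbb A-L\mathbb C$ is that of $\mathbb A$ with the eigenvalues of $B$ replaced by their reciprocals, counting multiplicities.*

*Proof:* By (10), equation (5) reads $UU'=(\mathbb AU)(I+c'c)^{-1}(\mathbb AU)'$, so Lemma 1 gives the equivalence. Next, $L=UBc'/(1+cc')$, and therefore
$$(\mathbb A-L\mathbb C)U=UB(I+c'c)^{-1}=U(B')^{-1}.$$
The range of $U$ is thus invariant under $\mathbb A$ and under $\mathbb A-L\mathbb C$, which act on it as $B$ and $(B')^{-1}$. Since $L$ lies in this range, they induce the same map on the quotient space. ∎

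**Proposition 5.** *Let $k^*\le n+1\le m$. The minimum in (6) is attained and equals $\mathcal P$, and every minimizing $A$ has exactly $k^*$ unstable eigenvalues. If $n+1=k^*$, then for every minimizer $\mathbb A-L\mathbb C$ is stable and the leading $k^*\times k^*$ block $\Sigma_x$ of $\Sigma$ is positive definite.*

*Proof:* We first exhibit an admissible pair of cost $\mathcal P$. By Propositions 2 to 4, there is a normalized encoder of dimension $k^*$ with optimal covariance and with $V$ of full column rank. Let $A$ be the companion matrix of
$$(z-1)^{n+1-k^*}\det(zI-B),$$
so that $|\det A|=|\det B|=2^{\mathcal R}$. Let $U_x$ have rows $d,dB,\dots,dB^n$. Then $CU_x=d$, and $AU_x=U_xB$ by the Cayley–Hamilton theorem.

The matrix $U:=\begin{bmatrix}U_x\\S\end{bmatrix}$ therefore satisfies (12). It has full column rank because it contains the rows of $V$. By Lemma 2, $\Sigma:=UU'$ solves (5), and the eigenvalues of $\mathbb A-L\mathbb C$ are those of $B^{-1}$, those of $F$, and possibly $1$. The pair is admissible and has cost $dd'=\mathcal P$.

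Now let $(A,\Sigma)$ be any admissible pair of cost at most $\mathcal P$. Since $|\det A|>1$, admissibility excludes $\Sigma=0$. Take $U=\begin{bmatrix}U_x\\S\end{bmatrix}$ and $B$ as in Lemma 2, and put $d:=CU_x$. Then (12) gives (11) and $AU_x=U_xB$.

Suppose $Bv=\lambda v$, $Sv=0$, and $dv=0$. Then $AU_xv=\lambda U_xv$ and $CU_xv=0$, so $U_xv=0$ by the observability of $(A,C)$. Hence $Uv=0$ and $v=0$. This shows that we have a normalized encoder. Let $\Pi$ be its covariance.

All eigenvalues of $B$ are unstable by Proposition 3. No remaining eigenvalue of $\mathbb A$ is unstable, by Lemma 2 and admissibility. As $F$ is stable, the eigenvalues of $B$ are exactly the unstable eigenvalues of $A$. So $B$ has size at most $m$, and
$$K(\Pi)=(\det B)^2\ge(\det A)^2=K^*,\qquad\Pi_u=\mathbb D\Sigma\mathbb D'\le\mathcal P.$$
Thus $\Pi$ is optimal. The cost equals $\mathcal P$ by Proposition 2 i), and $B$ has size $k^*$ by Proposition 4.

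Finally, let $n+1=k^*$. The eigenvalues of $\mathbb A-L\mathbb C$ are then those of $B^{-1}$ and $F$, so this matrix is stable. The rows of $U_x$ are $CA^jU_x=dB^j$ for $0\le j\le n$. By the observability of $(B,d)$, $U_x$ is invertible, and $\Sigma_x=U_xU_x'\succ0$. ∎

Consequently the first pass returns $n^*+1=k^*$, and the last assertion of Proposition 5 applies to the second pass. From here on we drop the stars on $n,A,C,\Sigma,L$.

### B. Convergence to steady state

Let $\tilde x_t:=x_t-\hat x_t$, let $\mathbb X_t:=[\tilde x_t',(s_t-\hat s_t)']'$, and let $\mathbb A_c:=\mathbb A-L\mathbb C$. Equations (1), (3), and (4) give
$$\mathbb X_{t+1}=\mathbb A_c\mathbb X_t-LN_t,\qquad u_t=\mathbb D\mathbb X_t,\qquad W-\hat x_{0,T}=A^{-T-1}\tilde x_{T+1}. \tag{13}$$
Equation (5) can be rewritten as $\Sigma=\mathbb A_c\Sigma\mathbb A_c'+LL'$. Hence, conditionally on $W$,
$$\mathbb X_t\sim\mathcal N\!\left(\mathbb A_c^t\begin{bmatrix}W\\0\end{bmatrix},\ \Sigma-\mathbb A_c^t\Sigma(\mathbb A_c')^t\right). \tag{14}$$
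Since $\mathbb A_c$ is stable, $\mathbf E\,\mathbb X_t\mathbb X_t'\to\Sigma$, uniformly over all $W$ with $\mathbf E\|W\|^2\le n+1$. This covers the analog source and every digital message. In both cases $P_T\to\mathbb D\Sigma\mathbb D'=\mathcal P$.

### C. Transmission of the analog source

By (13) and (14),
$$\det\mathrm{MSE}(\hat W_T)=2^{-2R^*(T+1)}\big(\det\Sigma_x+o(1)\big),\qquad\det\Sigma_x>0. \tag{15}$$
For any causal scheme and any estimate $\hat W_T$ computed from $y^T$, the Gaussian entropy bound gives $h(W\mid y^T)\le\frac12\log\det\big(2\pi e\,\mathrm{MSE}(\hat W_T)\big)$. Together with (2), this yields
$$\frac12\log\frac1{\det\mathrm{MSE}(\hat W_T)}\le I(W;y^T)\le I(u^T\to y^T). \tag{16}$$

Divide (16) by $T+1$. Under the power constraint, Proposition 1 bounds the upper limit of the last term by $R^*$. So no scheme has a distortion exponent above $R^*$. For our code the first term tends to $R^*$ by (15), and hence all three terms do.

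It follows that $C_\infty(\mathcal P)=R^*$. By (13) and (14), the input that attains this value is linear, Gaussian, and asymptotically stationary. This proves part i).

### D. Transmission of the digital message

Since $A^{-1}$ is stable, there is $\beta\in(0,1)$ such that $0<\sigma_i\le\beta^T$ for all $i$ and all large $T$. Also, by (7),
$$\prod_i\sigma_i=2^{-R^*(T+1)}\sqrt{\det\Sigma_x}.$$
Hence $\frac1{T+1}\log M_T\to(1-\epsilon)R^*$.

Fix a message and put $g_i:=(A')^{-T-1}q_i$, so that $g_i'\Sigma_xg_i=\sigma_i^2$. By (13), the estimation error along $q_i$ is $g_i'\tilde x_{T+1}$. By (14), it is Gaussian with variance at most $\sigma_i^2$. Its mean satisfies
$$|g_i'\,\mathbf E\tilde x_{T+1}|\le\sigma_i\,\big\|\Sigma_x^{-1/2}\,\mathbf E\tilde x_{T+1}\big\|\le\sigma_i$$
for large $T$, uniformly in the message.

A decoding error requires $|g_i'\tilde x_{T+1}|\ge\frac12\sigma_i^{1-\epsilon}$ for some $i$. For large $T$, this is a deviation from the mean of at least $\frac14\sigma_i^{1-\epsilon}$. The Gaussian tail bound gives
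$$PE_T\le\sum_{i=0}^n2\exp\!\big(-\sigma_i^{-2\epsilon}/32\big)\le2(n+1)\exp(-b^T/32),\qquad b:=\beta^{-2\epsilon}>1.$$
This proves part ii) and completes the proof of Theorem 1. ∎

**Remark 3.** As a function of $\mathcal P$, the value $K^*$ is concave and lies between $1+\mathcal P$ and $1+\kappa\|\bar H\|^2\mathcal P$. It therefore takes every value in $(1,\infty)$. The design can thus be started from any prescribed rate $\mathcal R>0$, as is done in [6].

## VII. Numerical example

An orthogonal change of coordinates brings a normalized encoder of rate $\mathcal R$ to the form
$$c=\sqrt{2^{2\mathcal R}-1}\;[1\ \ 0\ \cdots\ 0],\qquad B=Q\,\mathrm{diag}(2^{\mathcal R},1,\dots,1),\qquad Q'Q=I.$$
Solving (11) gives $S=\sum_{j\ge0}F^jGdB^{-j-1}$. Hence $c=d\,\mathcal Z^{-1}(B)$, and the power is $\|c\,\mathcal Z(B)\|^2$.

As a consistency check, take the example of [6], in which $\mathcal R=1$ and
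$$\mathcal Z^{-1}(z)=\frac{1+0.5z^{-1}-0.4z^{-2}}{1+0.6z^{-2}-0.4z^{-3}}.$$
The encoder reported there has characteristic polynomial $z^2+0.887z+2$. This corresponds to a plane rotation $Q$ through an angle $\varphi$ with $3\cos\varphi=-0.887$. Reducing $\mathcal Z$ modulo the polynomial gives $\mathcal Z(B)\approx0.5818\,I+0.2245\,B$. Then $d\approx\sqrt3\,[0.4491\ \ {-0.2145}]$ and $dd'\approx0.743$, which is the power reported in [6].

## VIII. Conclusions and future work

We have derived the coding theorem of [6] from three facts. The time-averaged error covariance of any input is feasible. An optimal feasible covariance is singular and satisfies the steady-state equation. Every solution of that equation factors into an encoder whose dimension is its rank.

Lemma 1 does not use the fact that $c$ has a single row. It would be of interest to apply the same factorization to channels with several inputs and outputs, which we have not treated.

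## Appendix: Proof of Proposition 4: Uniqueness of the encoder dimension

We show that the dimension equals $\mathrm{rank}\,\Pi_s$, and that all optimal covariances share the block $\Pi_s$.

1) Consider a normalized encoder of dimension $k\le m$, and suppose $\ker S\ne0$. If $d$ vanishes on $\ker S$, then (11) shows that $\ker S$ is $B$-invariant. Its complexification then contains an eigenvector $v$ with $Vv=0$, which is excluded.

So there is $v$ with $Sv=0$ and $dv=1$. Then $G=SBv$ lies in the range of $S$, and $FS=SB-Gd$ shows that this range is $F$-invariant. Controllability gives $\mathrm{rank}\,S=m\ge k$, contradicting $\ker S\ne0$. Hence $S$ is injective and $k=\mathrm{rank}\,SS'=\mathrm{rank}\,\Pi_s$.

2) Let $D$ be the difference of two optimal covariances. Both have value $K^*$, so $\bar HD\bar H'=0$. Their midpoint is also optimal, so $\Delta$ vanishes at all three matrices by Proposition 2.

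Put $\ell:=\bar FD\bar H'$. By direct expansion, the value of $\Delta$ at the midpoint exceeds the average of its values at the endpoints by $\ell\ell'/(4K^*)$. Thus $\ell=0$. Subtracting the equations $\Delta=0$ at the two endpoints now gives
$$D_s=\bar FD\bar F'=(\bar F-G\bar H)D(\bar F-G\bar H)'=\Phi D_s\Phi',$$
where we used $\bar F-G\bar H=[\Phi\ \ 0]$. Since $\Phi$ is stable, $D_s=0$. ∎

## References

[1] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback I: No bandwidth constraint," *IEEE Trans. Inf. Theory*, vol. 12, 1966.

[2] S. Butman, "A general formulation of linear feedback communication systems with solutions," *IEEE Trans. Inf. Theory*, vol. 15, 1969.

[3] T. M. Cover and S. Pombra, "Gaussian feedback capacity," *IEEE Trans. Inf. Theory*, vol. 35, 1989.

[4] N. Elia, "When Bode meets Shannon: Control-oriented feedback communication schemes," *IEEE Trans. Autom. Control*, vol. 49, 2004.

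[5] S. Yang, A. Kavčić, and S. Tatikonda, "On the feedback capacity of power-constrained Gaussian noise channels with memory," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[6] J. Liu and N. Elia, "Gaussian channels with feedback: Optimality, fundamental limitations, and connections of communication, estimation, and control," arXiv:cs/0512097, 2005.

[7] Y.-H. Kim, "Feedback capacity of stationary Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[8] M. S. Derpich and J. Østergaard, "Comments on 'Feedback capacity of stationary Gaussian channels'," *IEEE Trans. Inf. Theory*, vol. 70, 2024.

[9] D. Fay and O. Sabag, "Feedback capacity of stationary Gaussian channels: An optimal Schalkwijk-Kailath scheme," arXiv:2609.12069, 2026.

[10] A. Gattami, "Feedback capacity of Gaussian channels revisited," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[11] O. Sabag, V. Kostina, and B. Hassibi, "Feedback capacity of MIMO Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

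[12] J. Su, Y. Xu, and G. Han, "Variational characterization of Gaussian feedback capacity: Approximation and attainment," arXiv:2609.15977, 2026.

[13] J. Su and G. Han, "Feedback capacity of ARMA Gaussian channels: A Hermite interpolation approach," arXiv:2612.26803, 2026.

[14] O. Sabag, V. Kostina, and B. Hassibi, "Feedback capacity of Gaussian channels with memory," arXiv:2207.10580, 2022.

[15] A. Rantzer, "On the Kalman–Yakubovich–Popov lemma," *Systems & Control Letters*, vol. 28, 1996.
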